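# A short proof of the small-time limit for diffusions with an unbounded fast variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ghilli's convergence theorem for the logarithmic functional of a diffusion with a fast mean-reverting factor. The proof needs no exact corrector and no uniform gradient estimate, and it treats the critical and supercritical scalings together. Compactness in the fast variable comes from maximizing two penalized functions and adding the two maximality inequalities. As a by-product, the Ornstein–Uhlenbeck hypothesis is weakened to $b(y)\cdot y/|y|\to-\infty$, and the extra hypotheses on the volatility are removed.

## 1. The theorem

Fix $\alpha\ge2$. For $0<\varepsilon\le1$, consider

$$
\begin{aligned}
dX_t&=\varepsilon\,\phi(X_t,Y_t)\,dt+\sqrt{2\varepsilon}\,\sigma(X_t,Y_t)\,dW_t, & X_0&=x\in\mathbb R^n,\\
dY_t&=\varepsilon^{1-\alpha}b(Y_t)\,dt+\sqrt{2\varepsilon^{1-\alpha}}\,\tau(Y_t)\,dW_t, & Y_0&=y\in\mathbb R^m,
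\end{aligned}
$$

where $W$ is a $d$-dimensional Brownian motion. We assume that all four coefficients are Lipschitz, that $\phi,\sigma,\tau$ are bounded, that $\tau\tau^T\ge\theta I$ for some $\theta>0$, and that

$$
b(y)\cdot y/|y|\to-\infty\qquad\text{as }|y|\to\infty. \tag{R}
$$

Given a bounded continuous $h:\mathbb R^n\to\mathbb R$, put

$$
v^\varepsilon(t,x,y)=\varepsilon\log \mathbb E\,e^{h(X_t)/\varepsilon}.
$$

Then $|v^\varepsilon|\le\|h\|$, where $\|\cdot\|$ always denotes the supremum norm.

**The cell problem.** Let $\kappa=\lim_{\varepsilon\to0}\varepsilon^{\alpha/2-1}$, so $\kappa=1$ if $\alpha=2$ and $\kappa=0$ if $\alpha>2$. For bounded Lipschitz $a:\mathbb R^m\to\mathbb R^d$ and $f\in C^2(\mathbb R^m)$, set

$$
Lf=\operatorname{tr}(\tau\tau^TD^2f)+b\cdot Df,\qquad G[a,f]=Lf+|a+\kappa\,\tau^TDf|^2 .
$$

For $\delta>0$, let $w_\delta\in C^2(\mathbb R^m)$ be any solution of

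$$
\delta w_\delta=G[a,w_\delta],\qquad |\delta w_\delta|\le\|a\|^2. \tag{1}
$$

Such solutions exist (see Section 2).

**The semi-limits.** Write $Q=[0,\infty)\times\mathbb R^n$, $z=(t,x)$ and $\rho=\varepsilon^{\alpha-1}$. Define

$$
\overline v(z)=\lim_{r\downarrow0}\ \sup\{v^\varepsilon(z',y):\ \varepsilon<r,\ |z'-z|<r,\ \rho|y|<r\},
$$

and define $\underline v$ in the same way with an infimum. These functions are bounded, $\overline v$ is upper semicontinuous, $\underline v$ is lower semicontinuous, and $\underline v\le\overline v$.

**Theorem.** *Under the assumptions above, the following hold for every $T>0$.*

1. *For $a=\sigma(x,\cdot)^Tp$, the functions $\delta w_\delta$ converge locally uniformly, as $\delta\to0$, to a constant $\bar H(x,p)$. The function $\bar H$ is continuous.*

2. *$\overline v$ is a viscosity subsolution, and $\underline v$ a viscosity supersolution, of*
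$$
\partial_tv=\bar H(x,D_xv)\ \text{ in }(0,T)\times\mathbb R^n,\qquad v(0,\cdot)=h. \tag{2}
$$

3. *$v:=\overline v=\underline v$ is the unique bounded viscosity solution of (2), and $v^\varepsilon\to v$ uniformly on compact subsets of $[0,T)\times\mathbb R^n\times\mathbb R^m$.*

### Previous results

Bardi, Cesaroni and Ghilli [BCG] treated coefficients periodic in $y$. Ghilli [G, Theorem 7.1] proved the theorem for $d=m$ under two further hypotheses:

* **(U)** Outside a ball, $\tau$ is constant and $b(y)=b_0-y$. This implies (R).
* **(S)** If $\alpha>2$, then $\sigma(x,\cdot)$ is uniformly nondegenerate. If $\alpha=2$, then its Lipschitz constant vanishes at infinity.

Her semi-limits are taken along bounded sequences of $y$. They lie between $\underline v$ and $\overline v$, so by part 3 they coincide with ours. The theorem therefore contains all of hers.

Her proof starts from local Bernstein estimates and constructs an exact corrector of logarithmic growth. It quotes uniqueness theorems for the ergodic constant and a comparison principle for (2). Its longest part proves a global Hölder estimate by the Ishii–Lions method, and then a global Lipschitz estimate. The latter is used to control the maximum points of the perturbed test function when $y$ is large. Later work on related equations with a linear fast operator uses global regularity of correctors [MMT, GM] or truncated cell problems [BK].

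A second approach is due to Feng and Kurtz [FK, Chapter 11]; see also [FFK, KP]. In the critical scaling it replaces correctors by combinations of test functions with a Lyapunov function. This produces an upper and a lower Hamiltonian, which are then matched using the Donsker–Varadhan theory of occupation measures. Feng, Fouque and Kumar [FFK] treat models with $n=m=1$, coefficients independent of $x$, and $\alpha\in\{2,4\}$. They allow some unbounded or degenerate coefficients not covered here.

For $\alpha=2$, Puhalskii [P] proves a pathwise large deviation principle for fully coupled systems under (R) and further conditions. His nondegeneracy condition fails when $d=m$ and $\sigma\not\equiv0$.

### What is new

The main new step is inequality (9) below. It confines the maximum points for any perturbation that grows faster than a small multiple of the Lyapunov function, and it uses no information about the derivatives of that perturbation. It replaces the global regularity theory of [G].

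After this step, the bounded functions $w_\delta$ suffice, and the only estimate needed on them comes from the linear Harnack inequality. Bernstein estimates, exact correctors, uniqueness theorems for ergodic problems and occupation measures are all unnecessary. The comparison principle and the initial condition are proved here as well.

The other ideas are known. We use the perturbed test functions of Evans [E], the semi-limits of Barles and Perthame [BP], and the combinations $(1-s)w+s\chi$ of [FK, FFK]. Using Harnack's inequality in a vanishing discount limit is classical [ABG]. Formula (5) is of Collatz–Wielandt type; compare [AB]. Inequality (6) and its use for comparison appear in [G], where they are attributed to [BCG].

## 2. Standard tools

Besides the elementary theory of viscosity solutions [CIL], we use three classical facts. Put $\tilde L=L+2\kappa\,(\tau a)\cdot D$.

**(A) Kolmogorov's equation** [FS]. The function $e^{v^\varepsilon/\varepsilon}$ is a continuous viscosity solution of the backward Kolmogorov equation of $(X,Y)$. Equivalently, $v^\varepsilon$ is a continuous viscosity solution of

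$$
\begin{aligned}
\partial_tv={}&\varepsilon\big(\phi\cdot D_xv+\operatorname{tr}(\sigma\sigma^TD^2_{xx}v)\big)
+2\varepsilon^{1-\alpha/2}\sum_{i,j}(\sigma\tau^T)_{ij}\,\partial_{x_i}\partial_{y_j}v\\
&+\varepsilon^{1-\alpha}Lv+\big|\sigma^TD_xv+\varepsilon^{-\alpha/2}\tau^TD_yv\big|^2
\end{aligned} \tag{3}
$$

for $t>0$, with $v^\varepsilon(0,x,y)=h(x)$. This is the Cauchy problem studied in [G].

**(B) Sub- and supersolutions.** Let $U_-\le U_+$ be constants. Let $F$ be locally Lipschitz on $\mathbb R^m\times[U_-,U_+]$, with $F(\cdot,U_-)\le0\le F(\cdot,U_+)$. Then $\tilde LU=F(y,U)$ has a solution $U\in C^2(\mathbb R^m)$ with values in $[U_-,U_+]$. One obtains it by monotone iteration on balls [S], and lets the radius tend to infinity using linear interior estimates [GT, Theorems 9.11 and 6.2].

This solves (1). If $\kappa=0$, the equation is $Lw=\delta w-|a|^2$. If $\kappa=1$, the substitution $U=e^w$ turns it into

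$$
\tilde LU=(\delta\log U-|a|^2)\,U.
$$

In both cases the values $w=0$ and $w=\|a\|^2/\delta$ give the required constants.

**(C) Harnack's inequality** [GT, Corollary 8.21]. Suppose that $U\in C^2(B_{2r})$ is positive and $\tilde LU=cU$ with $|c|\le c_0$. Then $\sup_{B_r}U\le C\inf_{B_r}U$, where $C$ depends only on $\tilde L$, $r$ and $c_0$. The cited result applies because $\tau\tau^T$ is Lipschitz, so $\tilde L$ can be written in divergence form with locally bounded coefficients.

Our Lyapunov function is $\chi(y)=\sqrt{1+|y|^2}$. Its first and second derivatives are bounded, so (R) gives

$$
L\chi\to-\infty\quad\text{and}\quad G[a,\chi]\to-\infty\qquad\text{as }|y|\to\infty. \tag{4}
$$

## 3. The effective Hamiltonian

Fix a bounded Lipschitz function $a$.

**Lemma 1.** *On each ball $B_r$, the oscillation of $w_\delta$ is bounded independently of $\delta$.*

*Proof.* Since $w_\delta$ is bounded, $w_\delta+\chi$ has a global minimum point $y_\delta$. At that point,

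$$
-L\chi\le Lw_\delta\le G[a,w_\delta]\le\|a\|^2 .
$$

By (4) the points $y_\delta$ form a bounded set. Enlarge $r$ so that they all lie in $B_r$.

Put $N=\sup_{B_{2r}}\chi$ and $u=w_\delta-w_\delta(y_\delta)+N$. By minimality, $u\ge\chi(y_\delta)-\chi+N\ge1$ on $B_{2r}$. Let $U=e^u$ if $\kappa=1$, and $U=u$ if $\kappa=0$. Then $\tilde LU=cU$ on $B_{2r}$, where respectively

$$
c=\delta w_\delta-|a|^2\qquad\text{or}\qquad c=(\delta w_\delta-|a|^2)/u .
$$

In both cases $|c|\le2\|a\|^2$. By (C), on $B_r$ we have $1\le u\le U\le CU(y_\delta)\le Ce^N$. ∎

Let $\mathcal F$ be the set of $f\in C^2(\mathbb R^m)$ such that $f(y)/|y|$ has a finite, strictly positive limit as $|y|\to\infty$. This set is convex.

**Proposition 2.** *As $\delta\to0$, the functions $\delta w_\delta$ converge locally uniformly to the constant*

$$
\Lambda(a)=\inf_{f\in\mathcal F}\ \sup_{\mathbb R^m}G[a,f]=\sup_{f\in\mathcal F}\ \inf_{\mathbb R^m}G[a,-f]. \tag{5}
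$$

*Proof.* Denote the inf-sup by $\Lambda_+$ and the sup-inf by $\Lambda_-$. If $f,g\in\mathcal F$, then $f+g$ has a minimum point. There $Df=-Dg$ and $Lf\ge-Lg$, so $G[a,f]\ge G[a,-g]$. Hence $\Lambda_-\le\Lambda_+$.

Take any sequence $\delta\to0$ along which the bounded numbers $\delta w_\delta(0)$ converge, say to $\lambda$. By Lemma 1, $\delta w_\delta\to\lambda$ locally uniformly along this sequence. It remains to show that $\Lambda_+\le\lambda\le\Lambda_-$.

Fix $s$ with $0<|s|<1$, and put

$$
f_\delta=(1-s)w_\delta+s\chi,\qquad R_\delta=(1-s)\,\delta w_\delta+s\,G[a,\chi].
$$

Expanding the square and using (1) gives

$$
G[a,f_\delta]=R_\delta-s(1-s)\,\kappa^2\,|\tau^TD(w_\delta-\chi)|^2 .
$$

* If $s>0$, then $f_\delta\in\mathcal F$ and $G[a,f_\delta]\le R_\delta$. Hence $\Lambda_+\le\sup R_\delta$.
* If $s<0$, then $-f_\delta\in\mathcal F$ and $G[a,f_\delta]\ge R_\delta$. Hence $\Lambda_-\ge\inf R_\delta$.

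By (4) and the bound $|\delta w_\delta|\le\|a\|^2$, the extremum in each case is attained in a ball independent of $\delta$. Along our sequence it therefore converges to $(1-s)\lambda+s\max G[a,\chi]$. Letting $s\downarrow0$ gives $\Lambda_+\le\lambda$, and letting $s\uparrow0$ gives $\Lambda_-\ge\lambda$. ∎

Thus $\bar H(x,p)=\Lambda(\sigma(x,\cdot)^Tp)$.

Since $G$ is jointly convex in $(a,f)$ and $\mathcal F$ is convex, the first formula in (5) shows that $\Lambda$ is convex. By (1), $|\Lambda(a)|\le\|a\|^2$. A locally bounded convex function on a normed space is continuous, so $\bar H$ is continuous. **This proves part 1 of the theorem.**

For $0<\gamma<1$, the same two properties give

$$
\Lambda(a)-\gamma\Lambda(a'/\gamma)\le(1-\gamma)\,\Lambda\Big(\frac{a-a'}{1-\gamma}\Big)\le\frac{\|a-a'\|^2}{1-\gamma}.
$$

As $\sigma$ is bounded and Lipschitz, it follows that

$$
\bar H(x,p)-\gamma\bar H(x',p'/\gamma)\le\frac{C}{1-\gamma}\big(|p-p'|+|x-x'|\,|p'|\big)^2. \tag{6}
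$$

**Remark.** The other descriptions of $\bar H$ in [G] agree with ours, although we do not need them.

* If $w\in C^2$ satisfies $w=o(|y|)$ and $G[a,w]=\lambda$, the argument above applied to $(1-s)w+s\chi$ gives $\lambda=\Lambda(a)$.
* Let $\kappa=0$, and let $\mu$ be an invariant probability measure of the diffusion $Z$ generated by $L$. Itô's formula gives $w_\delta(y)=\mathbb E_y\int_0^\infty e^{-\delta t}|a(Z_t)|^2dt$, so $\int\delta w_\delta\,d\mu=\int|a|^2d\mu$. By dominated convergence, $\bar H(x,p)=\int|\sigma(x,y)^Tp|^2\,d\mu(y)$.

## 4. The semi-limits solve the limit problem

Part 2 of the theorem consists of the next two statements.

**Lemma 3.** $\overline v(0,\cdot)=\underline v(0,\cdot)=h$.

*Proof.* Fix $x_0$ and $\eta>0$. Since $h$ is bounded and continuous, there is $K>0$ such that $|h(x')-h(x_0)|\le\eta+K|x'-x_0|_\infty$ for all $x'$.

The stochastic exponential of $\sqrt{2/\varepsilon}\int\sigma^Tp\cdot dW$ has mean one, so

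$$
\mathbb E\,e^{p\cdot(X_t-x)/\varepsilon}\le\exp\big(t\|\phi\|\,|p|+t\|\sigma\|^2|p|^2/\varepsilon\big).
$$

Put $\xi=K|X_t-x|_\infty$. Summing over $p=\pm Ke_i$ gives $\mathbb E e^{\xi/\varepsilon}\le2n\,e^{C_Kt/\varepsilon}$. Jensen's inequality gives $\mathbb E e^{-\xi/\varepsilon}\ge1/\mathbb E e^{\xi/\varepsilon}$. Therefore, for every $y$,

$$
|v^\varepsilon(t,x,y)-h(x_0)|\le\eta+K|x-x_0|_\infty+C_Kt+\varepsilon\log(2n).
$$

Let $(\varepsilon,t,x)\to(0,0,x_0)$, and then $\eta\to0$. ∎

**Proposition 4.** *For $t>0$, $\overline v$ is a subsolution and $\underline v$ a supersolution of $\partial_tv=\bar H(x,D_xv)$.*

*Proof.* Suppose that a smooth function touches $\overline v$ from above at $z_0=(t_0,x_0)$, where $t_0>0$. Let $q$ be its time derivative and $p$ its space gradient there, and put $a=\sigma(x_0,\cdot)^Tp$. By (5), it suffices to prove that $q\le\sup G[a,f]$ for every $f\in\mathcal F$.

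Since $\overline v$ is bounded, for $K$ large the paraboloid

$$
\psi(z)=\overline v(z_0)+(q,p)\cdot(z-z_0)+K|z-z_0|^2
$$

satisfies

$$
\overline v(z)-\psi(z)\le-|z-z_0|^2\qquad\text{on }Q. \tag{7}
$$

Fix $f\in\mathcal F$. Take $g=\eta\chi$ with $\eta>0$ so small that $f-g\to+\infty$ at infinity. Adding a constant to $f$, we may assume $f\ge0$.

*Step 1: two maxima.* For each $u\in\{f,g\}$, the function

$$
\Phi_u(z,y)=v^\varepsilon(z,y)-\psi(z)-\rho\,u(y)
$$

attains its maximum over $Q\times\mathbb R^m$. Let $(z_u,y_u)=(t_u,x_u,y_u)$ be a maximum point; it depends on $\varepsilon$.

By the definition of $\overline v$, there is a sequence $\varepsilon\to0$ with points $z^\varepsilon\to z_0$ and $y^\varepsilon$ such that $\rho y^\varepsilon\to0$ and $v^\varepsilon(z^\varepsilon,y^\varepsilon)\to\overline v(z_0)$. We work along this sequence. Since $u$ grows linearly, $\Phi_u(z^\varepsilon,y^\varepsilon)\to0$, so $\max\Phi_u\ge-o(1)$.

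As $u\ge0$, this gives $\psi(z_u)\le\|h\|+o(1)$, so $z_u$ is bounded. On $\{t=0\}$, Lemma 3 and (7) give $\Phi_u\le h-\psi\le-t_0^2$. Hence $t_u>0$ for small $\varepsilon$. Testing (3) with $\psi+\rho u$ yields

$$
\partial_t\psi(z_u)\le Lu(y_u)+\big|\sigma(x_u,y_u)^TD_x\psi(z_u)+\varepsilon^{\alpha/2-1}(\tau^TDu)(y_u)\big|^2+O(\varepsilon). \tag{8}
$$

*Step 2: compactness in $y$.* Take $u=g$ in (8). Since $Dg$ is bounded, every term other than $Lg(y_g)$ is bounded. So $Lg(y_g)$ is bounded below, and $y_g$ is bounded by (4).

Now add the two inequalities

$$
\Phi_f(z_f,y_f)\ge\Phi_f(z_g,y_g),\qquad \Phi_g(z_g,y_g)\ge\Phi_g(z_f,y_f).
$$

The terms $v^\varepsilon-\psi$ cancel. Dividing by $\rho$ leaves

$$
(f-g)(y_f)\le(f-g)(y_g). \tag{9}
$$

The right side is bounded and $f-g\to+\infty$ at infinity. So $y_f$ is bounded too.

*Step 3: the limit.* Pass to a subsequence along which $(z_f,y_f)\to(z_*,y_*)$. Then

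$$
0\le\limsup\Phi_f(z_f,y_f)\le\overline v(z_*)-\psi(z_*),
$$

so $z_*=z_0$ by (7). Letting $\varepsilon\to0$ in (8) with $u=f$ gives $q\le G[a,f](y_*)$, as required.

*The supersolution property.* Suppose that a smooth function touches $\underline v$ from below at $z_0$, with derivatives $(q,p)$. Replace it by a concave paraboloid $\psi$ with the same value and first derivatives at $z_0$, such that $\psi-\underline v\le-|z-z_0|^2$ on $Q$. With $f,g$ as before, maximize

$$
\Phi_u=\psi-v^\varepsilon-\rho u
$$

along a sequence realizing $\underline v(z_0)$. As in Step 1, $z_u$ is bounded and $t_u>0$. Testing (3) from below with $\psi-\rho u$ gives (8) with the inequality reversed and with the function $u$ replaced by $-u$.

For $u=g$ this again bounds $Lg(y_g)$ from below, and (9) is unchanged. Step 3 then gives $q\ge G[a,-f](y_*)\ge\inf G[a,-f]$. Taking the supremum over $f\in\mathcal F$ and using (5), we obtain $q\ge\bar H(x_0,p)$. ∎

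## 5. Comparison and convergence

**Lemma 5.** *Let $u_1,u_2$ be bounded on $[0,T)\times\mathbb R^n$. Suppose that $u_1$ is an upper semicontinuous subsolution and $u_2$ a lower semicontinuous supersolution of $\partial_tv=\bar H(x,D_xv)$. If $u_1(0,\cdot)\le u_2(0,\cdot)$, then $u_1\le u_2$.*

*Proof.* Suppose that $u_1>u_2$ somewhere. Decreasing $T$ slightly, we may assume that both functions are defined and semicontinuous up to $t=T$. Write $\langle x\rangle=\sqrt{1+|x|^2}$. Fix $\gamma<1$ close to $1$ and $c>0$ small so that, for all small $\beta>0$, the function

$$
\Psi(t,x)=u_1(t,x)-\gamma u_2(t,x)-\frac c{T-t}-\beta\langle x\rangle
$$

has maximum greater than $(1-\gamma)\|u_2\|$. Since $\Psi(0,\cdot)\le(1-\gamma)\|u_2\|$, all its maximum points have $0<t<T$.

For $j\ge1$, let $(t,x,t',x')$ maximize

$$
u_1(t,x)-\gamma u_2(t',x')-\frac c{T-t}-\beta\langle x\rangle-\frac j2\big(|t-t'|^2+|x-x'|^2\big).
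$$

For fixed $\beta$ these points stay in a compact set. By the standard penalization lemma [CIL, Lemma 3.1], the last term tends to $0$ as $j\to\infty$, and $(t,x)$ accumulates only at maximum points of $\Psi$. So $t,t'\in(0,T)$ for large $j$.

Put $p'=j(x-x')$ and $p=p'+\beta x/\langle x\rangle$. The two viscosity inequalities are

$$
\frac c{(T-t)^2}+j(t-t')\le\bar H(x,p),\qquad j(t-t')\ge\gamma\bar H(x',p'/\gamma).
$$

Subtracting and using (6) gives

$$
\frac c{T^2}\le\frac C{1-\gamma}\big(\beta+j|x-x'|^2\big)^2 .
$$

Letting $j\to\infty$ and then $\beta\to0$ gives a contradiction. ∎

**Proof of part 3.** By part 2 and Lemma 5, $\overline v\le\underline v$. Hence $v=\overline v=\underline v$ is continuous and solves (2). It is the only bounded solution, again by Lemma 5.

By the definition of the semi-limits, $v^\varepsilon(z^\varepsilon,y^\varepsilon)\to v(z)$ whenever $\varepsilon\to0$, $z^\varepsilon\to z$ and $\varepsilon^{\alpha-1}y^\varepsilon\to0$. This includes all bounded sequences $y^\varepsilon$. Since $v$ is continuous, the convergence is uniform on compact sets. ∎
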